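\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\I}{\mathrm{I}}
\newcommand{\Z}{\mathrm{O}}
\newcommand{\imp}{\Rightarrow}
\newcommand{\KC}{\mathbf{KC}}
\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\tr}{\mathsf{t}}
\newcommand{\fa}{\mathsf{f}}
\newcommand{\nn}{{\sim}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newenvironment{prop}[1]{\par\medskip\noindent\textsc{#1.}\quad\itshape}{\par\medskip}
\newenvironment{pf}{\par\noindent\textsc{Proof.}\quad}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Bicartesian Closed Collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent It is determined exactly which propositional axioms can be added to
intuitionistic logic without making all proofs with the same premise and
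conclusion equal. They are the theorems of Jankov's logic $\KC$, the logic of
weak excluded middle. A bicartesian closed category in which a formula outside
$\KC$ has proofs invariant under isomorphisms is a preorder. In higher-order
logic no invariance need be assumed: a propositional axiom forces proof
irrelevance in the categorial models of the extensional calculus of
constructions iff it is not in $\KC$. These are sharp forms of Joyal's lemma
and of the theorems of Coquand, Barbanera and Berardi, which concern classical
logic. If in the higher-order setting sums are disjoint, then a
nonintuitionistic axiom that avoids collapse must contain implication,
disjunction and absurdity, all three. With the help of Scherer's finite model
theorem, it follows that the proof theory of $\KC$ is maximal with respect to
both axioms and equations.
\end{abstract}

\section{Introduction}

General proof theory, in the form given to it by Lambek and Prawitz, asks when
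two derivations stand for the same proof (see \cite{pra71}, \cite{lam86} and
\cite{dos03}). For intuitionistic propositional logic the standard answer is
that proofs are arrows of a bicartesian closed category, i.e.\ lambda terms
modulo $\beta\eta$-equality. Such an answer has content only as long as the
category is not a preorder. Two quite different things are known to turn it
into one.

The first is an additional equation. Do\v sen and Petri\'c showed in
\cite{dos02} that categories with binary products and sums are \emph{maximal}:
every new equation, assumed for all objects, makes them collapse into
preorders. This justifies the choice of equations in the way Post completeness
justifies the choice of theorems in classical logic. The same holds for
cartesian closed categories (see \cite{sta83}, \cite{sim95} and \cite{dos00}).
For bicartesian closed categories it follows from the finite model theorem of
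Scherer \cite{sch17}. Lengyel \cite{len26} has recently proved it for a
category of classical proofs that is not cartesian closed.

The second is an additional axiom. Joyal observed that a bicartesian closed
category in which every object is isomorphic to its double negation is a
preorder (see \cite{lam86}, p.~67). A natural transformation for the
elimination of double negation, or a dinatural one for excluded middle, has
the same effect (see \cite{dos03} and \cite{dos04}, Section 14.3). In
higher-order logic naturality may be dropped. Coquand \cite{coq90}, and
Barbanera and Berardi \cite{bar96}, showed that in the calculus of
constructions, with a sufficiently strong elimination of disjunction or a form
of choice, excluded middle makes any two proofs of a proposition equal. An
ancestor of these results is Freyd's theorem that, classically, a small
complete category is a preorder (\cite{fre64}, Chapter 3, Exercise D).

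Maximality theorems speak about every possible equation, whereas these
collapse theorems speak about the strongest axiom only. Between intuitionistic
and classical logic there are continuum many logics, and some of them have been
provided with lambda calculi (see, for example, \cite{asc17}). Which of them can
keep the standard identity of proofs without collapsing? We answer this question
completely, in both settings, and the two answers coincide. Let $\KC$ be
intuitionistic logic extended with the axiom $\neg p\vee\neg\neg p$.

\begin{prop}{Collapse Theorem}
For an intermediate propositional logic $L$ the following are equivalent:
\begin{itemize}
\item[\rm(a)] $L$ is included in $\KC$;
\item[\rm(b)] all theorems of $L$ have invariant proofs in some bicartesian
closed category that is not a preorder;
\item[\rm(c)] all theorems of $L$ hold in some nondegenerate impredicative
category.
\end{itemize}
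\end{prop}

An \emph{invariant} proof of a formula is a family of proofs of its instances
that commutes with isomorphisms. This is a weak form of the requirement that a
proof be general, and it follows from naturality or dinaturality. Something of
this kind must be assumed in (b), since among finite sets we may choose
arbitrarily an element in each instance of a classical tautology.
\emph{Impredicative categories} are the categorial models of the extensional
calculus of constructions, and such a category is \emph{degenerate} when it
satisfies proof irrelevance. In (c) nothing is assumed about the proofs of the
new axioms except that they exist.

So Dummett's logic collapses, and so do the logics of bounded depth, of bounded
width and of bounded branching, though the last ones have the disjunction
property. Every nonintuitionistic axiom without negation and absurdity leads to
collapse. Axioms that are harmless separately are harmless together, and it is
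decidable whether an axiom is harmless.

That (b) implies (a) is shown in Section 3 by the method of L\"auchli
\cite{lau70}, who refuted nontheorems by means of sets with a permutation (see
also \cite{har92}). We need a variant where the sets are finite and absurdity is
empty, and we prove it in full, but the idea is his.

The principal result is that (c) implies (a). The known higher-order arguments
use the axiom to decide propositions, and then reproduce a paradox (see
\cite{hur95} and \cite{spi15}; with weak excluded middle one obtains in this
manner a doubly negated form of proof irrelevance). An arbitrary axiom outside
$\KC$ offers no such decision. We apply it instead to a family of finite
objects that depends on two propositions, and that comes back permuted when
these go around the square of their truth values. A diagonal argument, used once
for each proposition, shows that any proof of the axiom yields a fixed point of
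the permutation. This occupies Sections 4 and 5. The diagonal argument is akin
to those of \cite{fre64} and \cite{spi15}. To let a finite object vary with a
proposition is an idea of Diaconescu \cite{dia75}, and connections between
nonparametric functions and excluded middle are studied in \cite{boo18}. We have
found no treatment of arbitrary intermediate axioms in this literature.

In Section 6 we show that the bound comes much closer to intuitionistic logic
when sums are required to be disjoint. In Section 7 we combine our results with
Scherer's theorem, and find that the category of proofs of $\KC$ admits neither
a new theorem nor a new equation.

We don't determine the exact bound for disjoint sums. We also use
extensionality of functions throughout, as is appropriate for
$\beta\eta$-equality, and we make no claim that collapse occurs without it.

\section{Bicartesian Closed Categories}

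Formulae are built from propositional letters $p,q,\ldots,p_1,\ldots$ with the
constants $\I$ and $\Z$, for truth and absurdity, and the connectives $\times$,
$+$ and $\imp$, for conjunction, disjunction and implication. We write $\neg A$
for $A\imp\Z$. A \emph{logic} is a set of formulae that contains the
intuitionistic theorems and is closed under substitution and modus ponens. It is
\emph{intermediate} iff it does not contain $\Z$. The least logic containing
$\neg p+\neg\neg p$ is $\KC$. It is decidable, and has the following properties
(see \cite{jan68} and \cite{cha97}).
\begin{itemize}
\item[(K1)] Every formula outside $\KC$ fails at the least point of a Kripke
model on a finite partial order that has a least and a greatest point.
\item[(K2)] Every theorem of $\KC$ without $\Z$ is an intuitionistic theorem.
\end{itemize}

A \emph{bicartesian closed category} has chosen finite products, finite sums and
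exponentials, for which we use the same symbols. In such a category products
distribute over finite sums, and every object with an arrow into $\Z$ is initial
(see \cite{lam86}, Part I, Section 8). We write $\two$ for $\I+\I$, and
$\tr,\fa:\I\to\two$ for the two injections. The bicartesian closed category of
finite sets is $\Fin$. In this section $\cB$ is any bicartesian closed category.

\begin{prop}{Lemma 2.1}
The category $\cB$ is a preorder iff $\tr=\fa$ in $\cB$.
\end{prop}
\begin{pf}
Arrows from $X$ to $Y$ correspond bijectively to arrows from $\I$ to $X\imp Y$.
For two arrows $x$ and $y$ of the latter type we have $x=[x,y]\circ\tr$ and
$y=[x,y]\circ\fa$. So $\tr=\fa$ implies $x=y$. The converse is trivial.
\end{pf}

An object is \emph{subterminal} iff every object has at most one arrow into it.
Equivalently, the two projections from its square are equal. If $U$ is
subterminal, so is $X\imp U$.

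\begin{prop}{Lemma 2.2}
Every object $\neg X+\neg\neg X$ of $\cB$ is subterminal.
\end{prop}
\begin{pf}
Since $\Z$ is subterminal, so are $U=\neg X$ and $V=\neg\neg X$. The square of
$U+V$ is the sum of $U\times U$, $V\times V$, $U\times V$ and $V\times U$. The
two projections agree on the first two summands. The last two summands have
arrows into $\Z$, and so are initial.
\end{pf}

Let the letters of $A$ be among $p_1,\ldots,p_k$. For a tuple
$X=(X_1,\ldots,X_k)$ of objects, $A(X)$ is the object obtained by interpreting
$p_i$ by $X_i$. For a tuple $g:X\to Y$ of isomorphisms we define an isomorphism
$A(g):A(X)\to A(Y)$. It is $g_i$ for $p_i$, an identity for $\I$ and $\Z$, and
\[
\begin{array}{c}
(A\times B)(g)=A(g)\times B(g),\qquad (A+B)(g)=A(g)+B(g),\\[.1cm]
(A\imp B)(g)=A(g)^{-1}\imp B(g).
\end{array}
\]
This assignment preserves identities and composition.

For a finite set $N$, let $\overline N$ be the sum in $\cB$ of $N$ copies of
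$\I$. This defines a functor from $\Fin$ to $\cB$.

\begin{prop}{Lemma 2.3}
This functor preserves finite sums, finite products and exponentials.
\end{prop}
\begin{pf}
For sums and for $\I$ this is immediate, and for binary products it follows from
distribution. So $\overline{N^M}$ is a product of $M$ copies of $\overline N$.
The object $\overline M\imp\overline N$ is such a product too, because
$-\imp\overline N$ takes sums to products. The canonical arrow from the first
object to the second commutes with the projections, and is hence an isomorphism.
\end{pf}

\begin{prop}{Lemma 2.4}
Let $N$ be a tuple of finite sets and $\sigma:N\to N$ a tuple of permutations
such that $A(\sigma)$ has no fixed point. If in $\cB$ there is an arrow
$z:\I\to A(\overline N)$ with $A(\overline\sigma)\circ z=z$, then $\tr=\fa$ in
$\cB$.
\end{prop}
\begin{pf}
Let $M=A(N)$ and $\tau=A(\sigma)$. By Lemma 2.3, we may identify
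$A(\overline N)$ with $\overline M$ and $A(\overline\sigma)$ with
$\overline\tau$. Let $\chi:M\times M\to\two$ have the value $\tr$ on the diagonal
and $\fa$ elsewhere. In $\Fin$ the function $\chi\circ\langle 1,1\rangle$ factors
through $\tr$, and $\chi\circ\langle 1,\tau\rangle$ factors through $\fa$. By
applying the functor and composing with $z$ we obtain
\[
\tr=\overline\chi\circ\langle z,z\rangle
=\overline\chi\circ\langle z,\overline\tau\circ z\rangle=\fa .
\]
\end{pf}

\section{Invariance}

An \emph{invariant proof} of $A$ in $\cB$ is a family of arrows
$c_X:\I\to A(X)$, one for every tuple $X$ of objects, such that for every tuple
$g:X\to Y$ of isomorphisms
\[
A(g)\circ c_X=c_Y .
\]
The existence of such a family does not depend on letters absent from $A$, since
these may be interpreted by $\I$.

The formulae with invariant proofs in $\cB$ make a logic. Indeed, identities,
projections, injections, evaluation arrows, and the arrows into $\I$ and out of
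$\Z$, commute with the isomorphisms $A(g)$. This property is preserved by
composition, pairing, copairing and currying. That takes care of the
intuitionistic theorems and of modus ponens. For the result of substituting
$B_1,\ldots,B_k$ in $A$ we take the family $c_{(B_1(X),\ldots,B_k(X))}$.

Dummett's formula $(p\imp q)+(q\imp p)$ has no invariant proof in $\Fin$. If we
interpret $p$ by a cycle of length two and $q$ by a cycle of length three, then
no function in either direction commutes with the two permutations. The
following variant of L\"auchli's theorem \cite{lau70} says that this example is
typical.

\begin{prop}{Lemma 3.1}
If $A$ is not in $\KC$, then there are a tuple $N$ of finite sets and a tuple
$\sigma:N\to N$ of permutations such that $A(\sigma)$ has no fixed point.
\end{prop}
\begin{pf}
By (K1), take a finite Kripke model $W$, with least point $w_0$ and greatest
point $w_1$, such that $w_0\nVdash A$. For $U\subseteq W$, let $h(U)$ be the
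greatest element of $U\cup\{w_0\}$ if $U$ is linearly ordered, and let it be
$w_1$ otherwise. Then $h(\emptyset)=w_0$, and
\[
(*)\qquad \{h(V):U\subseteq V\subseteq W\}=\{w\in W:h(U)\leq w\}.
\]
From left to right this is clear. If $h(U)\leq w$, then $w=h(U\cup\{w\})$.

Assign distinct primes $n_w$ to the points $w$ of $W$, and let $G$ be the product
of the cyclic groups of orders $n_w$. This is a cyclic group. Its subgroups are
the groups
\[
G_U=\{g\in G: g_w=0\mbox{ for every }w\in U\},
\]
and $G_V\subseteq G_U$ iff $U\subseteq V$. Let $N_i$ be the disjoint union of the
$G$-sets $G/G_V$ for all $V$ such that $h(V)\Vdash p_i$. Then $G$ acts on $B(N)$
for every formula $B$ in our letters. We show by induction on $B$ that for every
$U$
\[
B(N)\mbox{ has a point fixed by }G_U\quad\mbox{iff}\quad h(U)\Vdash B .
\]

The set $G/G_V$ has a point fixed by $G_U$ iff $V\subseteq U$. So $N_i$ has such
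a point iff $h(V)\Vdash p_i$ for some $V\subseteq U$, which by $(*)$ amounts to
$h(U)\Vdash p_i$. The cases of $\I$, $\Z$, $\times$ and $+$ are immediate.

A point of $(B\imp C)(N)$ fixed by $G_U$ is a $G_U$-equivariant function from
$B(N)$ to $C(N)$. If there is one, then for every $V\supseteq U$ such that $B(N)$
has a point fixed by $G_V$, the set $C(N)$ has such a point too. Conversely,
suppose this last condition holds. Choose a point $x$ in every $G_U$-orbit of
$B(N)$. Its stabilizer in $G_U$ is $G_V$ for some $V\supseteq U$, so there is a
point $y$ of $C(N)$ fixed by $G_V$. By sending $gx$ to $gy$, for $g\in G_U$, we
obtain a well-defined equivariant function. By the induction hypothesis and
$(*)$, the condition says that $h(U)\Vdash B\imp C$.

For $U=\emptyset$ we find that no point of $A(N)$ is fixed by $G$. It remains to
take for $\sigma$ the action of a generator of $G$.
\end{pf}

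We can now prove the equivalence of (a) and (b).

\begin{prop}{Propositional Collapse}
If a formula outside $\KC$ has an invariant proof in a bicartesian closed
category $\cB$, then $\cB$ is a preorder. Every theorem of $\KC$ has an invariant
proof in $\Fin$.
\end{prop}
\begin{pf}
Let $c$ be an invariant proof of $A\notin\KC$, and take $N$ and $\sigma$ from
Lemma 3.1. Then $A(\overline\sigma)\circ c_{\overline N}=c_{\overline N}$, and we
apply Lemmata 2.4 and 2.1. In $\Fin$ every set $\neg X+\neg\neg X$ has exactly
one element. So $\neg p+\neg\neg p$ has an invariant proof, and the formulae with
invariant proofs make a logic.
\end{pf}

The bound stays the same if we require dinatural proofs of the axioms. Dinatural
families are invariant, and $\KC$ is axiomatized by
\[
(\neg(p\times q)\times\neg(\neg p\times\neg q))\imp(\neg p+\neg q),
\]
as one sees by substituting $\neg p$ for $q$. The dinaturality equations for this
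formula are equations between elements of sets of the form
\[
(\neg(Y_1\times Y_2)\times\neg(\neg X_1\times\neg X_2))\imp(\neg X_1+\neg X_2).
\]
These sets have at most one element, so the equations hold in $\Fin$.

Invariance is automatic in univalent type theory. Lemma 3.1 thus extends Theorem
3.2.2 of \cite{uni13}, which refutes the elimination of double negation for
arbitrary types, to every formula outside $\KC$. The theorems of $\KC$ cannot be
so refuted, since excluded middle for subterminal types is consistent with
univalence (see \cite{kap20}).

\section{Impredicative Categories}

Let $\cE$ be a locally cartesian closed category with a terminal object, and let
$\pi:P'\to P$ be an arrow of $\cE$. We think of $P$ as the object of
propositions, and of the fibre of $\pi$ over a proposition as the object of its
proofs. An arrow $Y\to\Gamma$ is \emph{small} iff it is a pullback of $\pi$ along
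some arrow $\Gamma\to P$, which we call a \emph{code} for it. Codes need not be
unique. Let $\cS_\Gamma$ be the full subcategory of the slice $\cE/\Gamma$ whose
objects are the small arrows. We say that $\cE$, together with $\pi$, is an
\emph{impredicative category} iff the following holds.
\begin{itemize}
\item[(I1)] Identities are small, composites of small arrows are small, and for
every small $Y\to\Gamma$ the diagonal $Y\to Y\times_\Gamma Y$ is small.
\item[(I2)] For \emph{every} arrow $f:\Delta\to\Gamma$, the right adjoint $\Pi_f$
of pulling back along $f$ maps $\cS_\Delta$ into $\cS_\Gamma$.
\item[(I3)] Every $\cS_\Gamma$ has finite sums, and pulling back preserves them.
\end{itemize}
The sums of (I3) need not be sums in $\cE/\Gamma$. (They can be constructed from
(I1) and (I2), as in \cite{awo18}, but we shall not need that.) Every
$\cS_\Gamma$ is a bicartesian closed category, with the products and exponentials
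of $\cE/\Gamma$, and pulling back preserves this structure.

The standard example is the category of assemblies, or $\omega$-sets, over the
natural numbers with Kleene application. There $P$ is the set of partial
equivalence relations, with every number realizing every element, and the small
arrows are the families of modest sets (see \cite{hyl88}, \cite{lon91} and
\cite{jac99}).

We reason in the internal language of $\cE$, which is extensional dependent type
theory (see \cite{see84} and \cite{hof95}). Objects $\Gamma$ are \emph{contexts},
arrows into $\Gamma$ are \emph{types} in that context, and their sections are
\emph{elements}. A type is \emph{inhabited} iff it has an element. The type $x=y$
is given by an equalizer. For $p:P$ we write $p$ also for the small type coded by
$p$. We write $X\leftrightarrow Y$ when $X\imp Y$ and $Y\imp X$ are inhabited. By
(I1), small types are closed under $\Sigma$ and under equality types. By (I2),
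$\Pi_{x:X}Y(x)$ is small whenever $Y(x)$ is, whatever $X$ may be.

A formula $A$ \emph{holds} in $\cE$ iff $A(X)$ is inhabited for every $\Gamma$ and
every tuple $X$ of objects of $\cS_\Gamma$. This amounts to the single closed
type
\[
\Pi_{p_1:P}\ldots\Pi_{p_k:P}\,A(p_1,\ldots,p_k)
\]
being inhabited. The formulae that hold in $\cE$ make a logic $L(\cE)$.

Let $e$ be the type $\tr=\fa$, which is small and subterminal. Lemma 2.1, applied
to $\cS_\Gamma$, gives the following.
\begin{itemize}
\item[(E)] In a context where $e$ is inhabited, any two elements of a small type
are equal.
\end{itemize}
We say that $\cE$ is \emph{degenerate} iff $e$ is inhabited in the empty context,
i.e.\ iff every $\cS_\Gamma$ is a preorder. This is proof irrelevance. The
category of assemblies is nondegenerate. We write $\nn X$ for $X\imp e$. This
type is always small and subterminal.

\begin{prop}{Lemma 4.1}
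In any context, let $S$ be a small type, let $F:P^k\to S$, and let
$Q_1(s),\ldots,Q_k(s)$ be small types depending on $s:S$. Then there is an
$r:P^k$ such that $r_j\leftrightarrow Q_j(Fr)$ for every $j$.
\end{prop}
\begin{pf}
Let $V=\Sigma_{p:P}\,p$ and $H=V\imp S$. By (I2), $H$ is small. So it is
isomorphic to the fibre of $V\to P$ over an element of $P$, and we have a
monomorphism $m:H\to V$. For $v:V$ the types
\[
R_j(v)=\Pi_{h:H}\,((mh=v)\imp Q_j(hv))
\]
are small. Let $\rho_j:V\to P$ be codes for them, and let
\[
d=\lambda v.\,F(\rho_1v,\ldots,\rho_kv):H,\qquad r_j=\rho_j(md).
\]
Since $mh=md$ implies $h=d$, we have $R_j(md)\leftrightarrow Q_j(d(md))$. But
$r_j$ is a code for $R_j(md)$, and $d(md)=Fr$.
\end{pf}

The next lemma says that a function into a small type cannot separate the false
propositions from the true ones, where $e$ plays the role of absurdity.

\begin{prop}{Lemma 4.2}
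In a context $\Gamma$, let $S$ be a small type and let $F:P\to S$. Suppose $e$ is
inhabited in the extension of $\Gamma$ by
\[
p,p':P,\qquad u:\nn p,\qquad u':\nn\nn p'
\]
and by the assumption $Fp=Fp'$. Then $e$ is inhabited in $\Gamma$.
\end{prop}
\begin{pf}
For $s:S$ consider the small type
\[
Q(s)=\Pi_{p':P}\,(\nn\nn p'\imp\nn(s=Fp')).
\]
The supposition says that $\nn p\imp Q(Fp)$ is inhabited for $p:P$. Conversely,
assume we have elements of $Q(Fp)$ and of $p$. The latter gives an element of
$\nn\nn p$, and by taking $p$ for $p'$ we obtain an element of $e$. So
$Q(Fp)\leftrightarrow\nn p$.

By Lemma 4.1, there is an $r:P$ with $r\leftrightarrow Q(Fr)$, and hence with
$r\leftrightarrow\nn r$. An element $x$ of $r$ yields an element of $\nn r$,
which we may apply to $x$. So $\nn r$ is inhabited. Then $r$ is inhabited too,
and so is $e$.
\end{pf}

\section{Higher-Order Collapse}

We shall now define the family that carries a permutation around a square. In
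the context $p,q:P$ let
\[
U_0=\nn p,\qquad U_1=\nn q,\qquad U_2=\nn\nn p,\qquad U_3=\nn\nn q,
\]
with indices taken modulo 4. These subterminal types are the four sides of the
square. Opposite sides are disjoint, in the sense that elements of $U_j$ and
$U_{j+2}$ together give an element of $e$.

Let $X$ be a closed small type, and let $g:X\to X$ be an isomorphism. Let $g_0$,
$g_1$ and $g_2$ be the identity of $X$, and let $g_3$ be $g$. We define
$X^g(p,q)$ as the type of those quadruples $s=(s_0,s_1,s_2,s_3)$, with
$s_j:U_j\imp X$, that satisfy the four conditions
\[
(C_j)\qquad \Pi_{u:U_j}\Pi_{u':U_{j+1}}\,(s_{j+1}u'=g_j(s_ju)).
\]
It is a subobject of the product of the types $U_j\imp X$, and it is small by
(I1) and (I2). In the context extended by $u:U_j$ we define
$\varepsilon_j:X^g(p,q)\to X$ by $\varepsilon_js=s_ju$.

\begin{prop}{Lemma 5.1}
The arrow $\varepsilon_j$ is an isomorphism. In the context extended by both
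$u:U_j$ and $u':U_{j+1}$ we have $\varepsilon_{j+1}=g_j\circ\varepsilon_j$.
\end{prop}
\begin{pf}
The second assertion is $(C_j)$. For the first, assign to $x:X$ the quadruple
$\delta x$ of constant functions whose values at the indices $j-1$, $j$, $j+1$
and $j+2$ are respectively
\[
g_{j-1}^{-1}x,\qquad x,\qquad g_jx,\qquad x .
\]
The conditions $(C_{j-1})$ and $(C_j)$ hold by this choice. In $(C_{j+1})$ and
$(C_{j+2})$ an element of $U_{j+2}$ is assumed. Together with $u$ it gives an
element of $e$, so these conditions hold by (E). Hence $\delta x$ is in
$X^g(p,q)$, and clearly $\varepsilon_j(\delta x)=x$.

Take now $s:X^g(p,q)$, and let $x=s_ju$. The function $s_j$ has the constant
value $x$, because $U_j$ is subterminal. By $(C_{j-1})$ and $(C_j)$, the
functions $s_{j-1}$ and $s_{j+1}$ have the constant values $g_{j-1}^{-1}x$ and
$g_jx$. For $u'':U_{j+2}$ we have $s_{j+2}u''=x$ by (E). So
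$s=\delta(\varepsilon_js)$.
\end{pf}

We can then prove that (c) implies (a).

\begin{prop}{Higher-Order Collapse}
If a formula outside $\KC$ holds in an impredicative category $\cE$, then $\cE$
is degenerate.
\end{prop}
\begin{pf}
Let $A$ be the formula, and take $N$ and $\sigma$ from Lemma 3.1. Let $Y(p,q)$ be
the tuple of the types $X^g(p,q)$ obtained for $X=\overline{N_i}$ and
$g=\overline{\sigma_i}$. Since $A$ holds, in the context $p,q:P$ we have an
element
\[
c(p,q):A(Y(p,q)).
\]
Let $M$ be the closed small type $A(\overline N)$, and let
$\tau=A(\overline\sigma)$. Given an element of $U_j$, Lemma 5.1 provides a tuple
of isomorphisms $\varepsilon_j:Y(p,q)\to\overline N$, and we put
\[
\varphi_j(p,q)=A(\varepsilon_j)(c(p,q)):M .
\]
The element of $U_j$ is unique, and we leave it out of the notation. Since
$A(-)$ preserves composition, Lemma 5.1 gives the equations
\[
(1)\qquad \varphi_0=\varphi_1,\qquad \varphi_1=\varphi_2,\qquad
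\varphi_2=\varphi_3,\qquad \tau\varphi_3=\varphi_0,
\]
each at every pair of propositions where both of its sides are defined.

We have to show that $e$ is inhabited. The conditions for $\varphi_1(p,q)$ and
$\varphi_3(p,q)$ to be defined do not involve $p$. So
$Fp=(\varphi_1(p,-),\varphi_3(p,-))$ defines a function from $P$ to the type
\[
\Pi_{q:P}(\nn q\imp M)\;\times\;\Pi_{q:P}(\nn\nn q\imp M),
\]
which is small by (I2). By Lemma 4.2, we may assume that we have $p,p':P$,
elements of $\nn p$ and $\nn\nn p'$, and the equations
\[
(2)\qquad \varphi_1(p,-)=\varphi_1(p',-),\qquad
\varphi_3(p,-)=\varphi_3(p',-).
\]
In this context $F'q=(\varphi_0(p,q),\varphi_2(p',q))$ is defined for every
$q:P$, and lies in the small type $M\times M$. By Lemma 4.2 again, we may assume
further that we have $q,q':P$, elements of $\nn q$ and $\nn\nn q'$, and the
equations
\[
(3)\qquad \varphi_0(p,q)=\varphi_0(p,q'),\qquad
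\varphi_2(p',q)=\varphi_2(p',q').
\]
For $z=\varphi_0(p,q)$ we now go around the square:
\[
\begin{array}{rcll}
z&=&\varphi_1(p,q)\;=\;\varphi_1(p',q),&\mbox{by (1) and (2)}\\[.05cm]
&=&\varphi_2(p',q)\;=\;\varphi_2(p',q'),&\mbox{by (1) and (3)}\\[.05cm]
&=&\varphi_3(p',q')\;=\;\varphi_3(p,q'),&\mbox{by (1) and (2).}
\end{array}
\]
By (1) and (3), it follows that $\tau z=\varphi_0(p,q')=z$. Lemma 2.4, applied to
$\cS_\Gamma$ for the present context $\Gamma$, shows that $e$ is inhabited in
$\Gamma$. This is what the two applications of Lemma 4.2 require.
\end{pf}

It remains to show that (a) implies (c). In a Heyting algebra with a new least
element adjoined, weak excluded middle holds. We do the same with an
impredicative category.

\begin{prop}{Higher-Order Noncollapse}
There is a nondegenerate impredicative category in which every theorem of $\KC$
holds.
\end{prop}
\begin{pf}
Let $\cE$ be a nondegenerate impredicative category, for example that of
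assemblies. The objects of $\cE^*$ are the finite families $(X_a)_{a\in\alpha}$
of objects of $\cE$. An arrow from $(X_a)_{a\in\alpha}$ to $(Y_b)_{b\in\beta}$ is
a function $h:\alpha\to\beta$ together with arrows $X_a\to Y_{h(a)}$. The family
whose only member is the terminal object $\I$ is terminal. Pullbacks are obtained
by taking the pullback of the sets of indices, and then the pullbacks of the
members.

The slice of $\cE^*$ over a family is equivalent to the product of the slices
over its members. So it is enough to construct $\Pi_f$ for an arrow $f$ from
$(\Delta_b)_{b\in\beta}$ to a family with a single member $\Gamma$. Let
$f_b:\Delta_b\to\Gamma$ be the components of $f$, and let $Y$ have over
$\Delta_b$ the members $Y_{b,c}$, for $c\in\gamma_b$. For $X\to\Gamma$ in $\cE$,
an arrow from the pullback of $X$ to $Y$ in the slice consists of a choice
function $c\in\prod_b\gamma_b$ and of arrows
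$X\times_\Gamma\Delta_b\to Y_{b,c(b)}$ over $\Delta_b$. Hence $\Pi_fY$ exists,
and has one member for each choice function $c$, namely the product in
$\cE/\Gamma$ of the objects $\Pi_{f_b}Y_{b,c(b)}$. So $\cE^*$ is locally
cartesian closed.

Let $\pi^*$ be the arrow given by $\pi$ from the one-member family $(P')$ to the
two-member family $(P,\I)$. An arrow is a pullback of $\pi^*$ iff over each
member of its target it has either no member, or a single member that is small
in $\cE$. Then (I1) is inherited from $\cE$. We have (I2) because, when every
$\gamma_b$ has at most one element, there is at most one choice function, and
the corresponding member is small by (I1) and (I2) for $\cE$.

Over a one-member family $\Gamma$, the category of small arrows is $\cS_\Gamma$
with one new object $\emptyset$, the empty family. This object is initial, and no
old object has an arrow into it. So the old binary sums are still sums, and
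$\emptyset+X$ is $X$. These sums are preserved by pulling back, and over an
arbitrary family they are computed member by member. This gives (I3).

Negation is now $X\imp\emptyset$. Over a one-member family it is $\emptyset$ when
$X$ is old, and it is terminal when $X$ is $\emptyset$. In both cases
$\neg X+\neg\neg X$ is terminal. Therefore $\KC\subseteq L(\cE^*)$. The object
$\two$ and its injections are the old ones, so $\cE^*$ is nondegenerate.
\end{pf}

This completes the proof of the Collapse Theorem.

\section{Disjoint Sums}

In $\cE^*$ the equation $\tr=\fa$ is not provable, but it is not refutable
either. We say that an impredicative category is \emph{disjoint} iff it is
nondegenerate and $\neg e$ is inhabited. The category of assemblies is disjoint.
We shall show that the logic of a disjoint category must be constructive.

Note first that in any impredicative category an element of a small type $Q(z)$,
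depending on $z:X+Y$ with $X$ and $Y$ small, may be defined by cases. The two
cases give an arrow from $X+Y$ to $\Sigma_zQ(z)$, whose first component is the
identity by the uniqueness property of sums. In particular, $(s=\tr)+(s=\fa)$ is
inhabited for $s:\two$. For $z:X+Y$, let the \emph{tag} of $z$ be its image in
$\I+\I$. In a disjoint category we find by cases that $X$ is inhabited if the tag
is $\tr$, and that $Y$ is inhabited if the tag is $\fa$.

\begin{prop}{Lemma 6.1}
Let $\cE$ be disjoint, and let $B'$ be obtained from $B$ by replacing its letters
by distinct new letters. If $A+B$ holds in $\cE$, then so does $A+B'$.
\end{prop}
\begin{pf}
For $r:P^k$ we have an element of $A(r)+B(r)$. Let $Fr:\two$ be its tag. In the
context $p,q:P^k$ apply Lemma 4.1 to $F$ and to
\[
Q_j(s)=((s=\tr)\times p_j)+((s=\fa)\times q_j).
\]
We obtain an $r$ with $r_j\leftrightarrow Q_j(Fr)$. If $Fr=\tr$, then $A(r)$ is
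inhabited, and $r_j\leftrightarrow p_j$ for every $j$. By replacement of
equivalents, $A(p)$ is inhabited. If $Fr=\fa$, then $B(q)$ is inhabited for the
same reason. So $A(p)+B(q)$ is inhabited.
\end{pf}

A logic has the \emph{disjunction property} iff it contains $A$ or $B$ whenever
it contains $A+B$. Minari and Zakharyaschev proved that in an intermediate logic
with this property every theorem without $+$ is intuitionistic (see \cite{min86}
and \cite{zak94}).

\begin{prop}{Constructivity}
If $\cE$ is disjoint, then $L(\cE)$ is an intersection of intermediate logics
with the disjunction property. Every formula of $L(\cE)$ that is not an
intuitionistic theorem contains each of $\imp$, $+$ and $\Z$.
\end{prop}
\begin{pf}
Let $L=L(\cE)$. Since $\cE$ is nondegenerate, $\Z\notin L$. For a set $\Phi$ of
formulae, a \emph{$\Phi$-sum} is a finite disjunction of members of $\Phi$, with
repetitions allowed, whose letters have been renamed so that no two disjuncts
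share a letter. The empty disjunction is $\Z$. Call $\Phi$ \emph{refutable} iff
no $\Phi$-sum is in $L$.

Take $C\notin L$. The set $\{C\}$ is refutable, since renamed copies of $C$ can
be identified by substitution. By Zorn's lemma, extend it to a maximal refutable
set $\Phi$, and let $L'$ be the complement of $\Phi$. By maximality, and by
identifying copies again, $A\in L'$ iff $A+D\in L$ for some $\Phi$-sum $D$ that
shares no letter with $A$. The letters of $D$ may be chosen to avoid any given
finite set.

It follows that $L'$ includes $L$ and is closed under substitution. It is closed
under modus ponens, because $A+D$ and $(A\imp B)+D'$ yield $B+D+D'$. So $L'$ is a
logic, and it is intermediate since $C\notin L'$. If $A+B\in L'$, then
$A+(B+D)\in L$ for some $D$ as above. By Lemma 6.1, we may rename the letters of
$B+D$ apart from those of $A$. So $A$ and $B$ cannot both be in $\Phi$, and $L'$
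has the disjunction property. This proves the first assertion.

A formula of $L$ without $+$ is then intuitionistic by the theorem of Minari and
Zakharyaschev. A formula of $L$ without $\Z$ is intuitionistic by Higher-Order
Collapse and (K2). A formula of $L$ without $\imp$ is classically true when all
its letters are false, and is hence intuitionistically equivalent to $\I$.
\end{pf}

This cannot be improved to say that $L(\cE)$ is intuitionistic logic. For
$D=\neg p+\neg q$ and $C=\neg\neg D+\neg D$, the formula
\[
((\neg\neg D\imp D)\imp C)\imp C
\]
is not an intuitionistic theorem (see \cite{ros53}), but Rose's argument for its
realizability shows that it holds in assemblies. There $C$ has exactly one
element for all $p$ and $q$, and every number realizes an inhabited negation. So
we need only compute the right tag. Let $k_0$ and $k_1$ be indices of constant
functions whose values have the left and the right tag respectively. If $D$ is
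empty, both realize $\neg\neg D\imp D$, and otherwise at least one does. Apply a
realizer of the premise to $k_0$ and $k_1$ in parallel, until one result has the
tag of $\neg\neg D$ or both have the tag of $\neg D$. One of these events must
occur, and the tag it gives is correct.

\section{Maximality}

We finally consider axioms and equations together. Let $\cC$ be the free
bicartesian closed category generated by the letters. Let $\cK$ be the
bicartesian closed category freely generated by the letters and by arrows
\[
w_A:\I\to\neg A+\neg\neg A,
\]
one for every formula $A$, with no further equations. There is an arrow from $A$
to $B$ in $\cK$ iff $A\imp B$ is in $\KC$. We call a bicartesian closed category
a \emph{$\KC$-category} iff it has an arrow $\I\to\neg X+\neg\neg X$ for every
object $X$. By Lemma 2.2, these arrows are unique, they are isomorphisms, and
they make an invariant proof. So there is no choice to be made about the
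equations they should satisfy.

An equation between arrow terms \emph{holds} in a category iff it is true under
every assignment of objects to the letters. Scherer proved in \cite{sch17} that
equality of arrows in $\cC$ is decidable, and that $f=g$ in $\cC$ iff $f=g$ holds
in $\Fin$. This extends to $\cK$.

\begin{prop}{Lemma 7.1}
For terms $f,g:A\to B$ of $\cK$ we have $f=g$ in $\cK$ iff $f=g$ holds in $\Fin$.
This equality is decidable, and the canonical functor from $\cC$ to $\cK$ is
faithful.
\end{prop}
\begin{pf}
Let $p_1,\ldots,p_k$ be the letters in $f$ and $g$. Let $D$ range over the $2^k$
products $D_1\times\ldots\times D_k$ where $D_i$ is $\neg p_i$ or
$\neg\neg p_i$, and let $\kappa_D:A\times D\to A$ be the projection. In $\cK$ the
sum of all the $D$ is isomorphic to $\I$, by distribution. So $f=g$ in $\cK$ iff
$f\circ\kappa_D=g\circ\kappa_D$ for every $D$.

For every formula $C$ in these letters, $D$ classically implies $\neg C$ or
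implies $\neg\neg C$. By Glivenko's theorem, it does so intuitionistically. So we
can find a term $v_C:D\to\neg C+\neg\neg C$ of $\cC$. Write $f\circ\kappa_D$ as a
lambda term with variables $x:A$ and $y:D$, and replace in it every constant
$w_C$ by $v_Cy$. We obtain a term $f_D:A\times D\to B$ of $\cC$, which by Lemma
2.2 is equal to $f\circ\kappa_D$ in $\cK$. We define $g_D$ in the same way.

If $f=g$ in $\cK$, then $f=g$ holds in the $\KC$-category $\Fin$. If $f=g$ holds
in $\Fin$, then so does $f_D=g_D$, and by Scherer's theorem $f_D=g_D$ in $\cC$
for every $D$. This in turn implies $f=g$ in $\cK$. So the three conditions are
equivalent, and the one about $\cC$ is decidable. Faithfulness follows because
equality in both $\cC$ and $\cK$ amounts to holding in $\Fin$.
\end{pf}

\begin{prop}{Maximality of $\cK$}
Let $\cB$ be a $\KC$-category that is not a preorder. A formula has an invariant
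proof in $\cB$ iff it is a theorem of $\KC$. An equation between terms of $\cK$
holds in $\cB$ iff it is an equation of $\cK$.
\end{prop}
\begin{pf}
The first assertion follows from Lemma 2.2 and Propositional Collapse. For the
second, the equations of $\cK$ hold in $\cB$ by freeness. Suppose $f,g:A\to B$
are not equal in $\cK$. By Lemma 7.1, for some tuple $N$ of finite sets they are
interpreted by different functions $f_N$ and $g_N$. So in $\Fin$ there are
$x:\I\to A(N)$ and $\chi:B(N)\to\two$ with
\[
\chi\circ f_N\circ x=\tr,\qquad \chi\circ g_N\circ x=\fa .
\]
The functor of Lemma 2.3 preserves the bicartesian closed structure, and by Lemma
2.2 it preserves the arrows $w$. If $f=g$ held in $\cB$, the assignment
$\overline N$ would give $\overline{f_N}=\overline{g_N}$. Then $\tr=\fa$ in
$\cB$, and by Lemma 2.1, $\cB$ would be a preorder.
\end{pf}

So $\KC$ is the greatest propositional logic that can keep the standard identity
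of proofs, and it keeps it intact: distinct intuitionistic proofs remain
distinct. By (K2), in the language without absurdity this greatest logic is
intuitionistic logic itself.

\end{document}
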